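\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint,enumerate}
\usepackage[hypertexnames=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\kap}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
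\newcommand{\Hardy}{\mathbb{H}^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sinc}{\operatorname{sinc}}

\title[Sharp convergence for the nonlocal biharmonic]{Sharp convergence of nonlocal biharmonic problems to their classical analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the hinged and clamped problems for the nonlocal biharmonic operator of Radu, Toundykov and Trageser as the horizon $\del$ tends to zero. We prove that the solution operators converge in the operator norm of $L^2$ on every bounded open set, uniformly over nonnegative radial kernels. In this norm the error is never smaller than a multiple of $\del$, and it can decay arbitrarily slowly. On Lipschitz domains it is exactly of order $\del$, and we compute its leading term: a boundary integral times an explicit constant of the kernel. This term vanishes for one particular width of the boundary collar. On $C^4$ domains that width gives the error $\del^2$ for the clamped plate and $\del^{3/2}$ for the hinged plate, and both exponents are optimal.
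\end{abstract}

\maketitle

\section{Introduction}
The deflection of a thin elastic plate under a load $f$ is classically described by the equation $\Delta^2u=f$. Peridynamics \cite{Silling} replaces derivatives by integrals over a ball of radius $\del$, the horizon, so that the equations keep their meaning for cracked bodies and discontinuous displacements. To use such a model one needs to know how far its predictions are from the classical ones, and whether corners and cracks affect the answer.

Radu, Toundykov and Trageser \cite{RTT} introduced the square of the nonlocal Laplacian $\cL_\del$ as a nonlocal biharmonic operator, together with hinged and clamped boundary conditions. Their main theorems state that, for each $f\in L^2$, the nonlocal solutions converge in $L^2$ to the classical ones if the domain is of class $C^2$, or convex and of class $C^1$. The proofs rest on the compactness theorem of Bourgain, Brezis and Mironescu \cite{BBM} and give no rate. Shi and Ran \cite{SR} proved convergence for the clamped $p$-biharmonic evolution, again on $C^2$ domains and without a rate.

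More is known for second-order problems. For the nonlocal Poisson equation on $C^{1,1}$ domains, Han, Scott and Tian \cite{HST} recently proved the bounds $O(\del)$ in $L^2$ and $O(\del^{1/2})$ in energy, with numerical evidence of sharpness. They obtain $O(\del^2)$ under more regularity when the exterior data match the normal derivative of the classical solution. Lee and Du \cite{LD} reach second order by extrapolating across the boundary.

\medskip

\noindent{\bf Boundary conditions.} The nonlocal conditions are imposed on a collar whose width is a multiple of $\del$. We show that the leading error comes from this collar. To first order, a nonlocal plate held on a collar of width $a\del$ behaves like a classical plate clamped at depth $(a-2\ell)\del$, where
\begin{equation}\label{ell}
\ell=\frac1\pi\int_0^\infty \log\frac1{\kap(s)}\,\frac{ds}{s^2}\in\Big[0,\frac12\Big]
\end{equation}
and $-|\xi|^2\kap(\del|\xi|)$ is the symbol of $\cL_\del$. The model of \cite{RTT} has $a=2$. If $u_\del$ is its solution, and $u,v$ are the classical clamped solutions with loads $f,g$, then on every Lipschitz domain
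\begin{equation}\label{intro}
\int_\Om (u-u_\del)\,g\,dx=2(1-\ell)\,\del\int_{\partial\Om}\Delta u\,\Delta v\,dS+o(\del)\,\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
The table summarizes our results. Errors are measured in the operator norm of $L^2(\Om)$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{3.5in}}
\bf Bounded open set & \bf Conclusion for the hinged and clamped problems\\ \hline
Arbitrary & Convergence. The error is at least $c\del$ and can decay arbitrarily slowly.\\
Lipschitz & Error of exact order $\del$, with an explicit leading term.\\
Class $C^4$ & Optimal errors $\del^{3/2}$ (hinged) and $\del^2$ (clamped) for collars of width $\ell\del$ and $2\ell\del$ respectively.
\end{tabular}
\end{center}

\medskip

Several of our tools come from earlier work. Mollification is a standard way of comparing nonlocal and local energies \cite{Ponce}. The translation estimates on Lipschitz domains follow Savar\'e and Schimperna \cite{Savare,SS}, and our rescaling at the boundary is a variant of unfolding \cite{CDG}. Constants of the form \eqref{ell} arise from Wiener--Hopf factorization as mean overshoots of random walks \cite{Siegmund}. For second-order problems on smooth domains, first-order corrections of this kind were found by Gobet and Menozzi \cite{GM}, who remove them by shifting the boundary, and by Jiang and Kennedy \cite{JK}. The clamped plate has no maximum principle, and our proofs use energy methods. Finally, \eqref{intro} has the form of Hadamard's variational formula, which is known to fail for general Lipschitz perturbations of a domain \cite{KT}.

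The main contributions are the following:
\begin{itemize}
\item we remove all assumptions on the boundary, and all smoothness and monotonicity assumptions on the kernel, from the convergence theorems of \cite{RTT}, and we make the convergence uniform in the load (part (i) of Theorems \ref{thm:hinged} and \ref{thm:clamped});
\item we find the exact first-order error on Lipschitz domains, for the plate problems (part (ii)) and also for the Poisson problem (Theorem \ref{thm:first});
\item we obtain optimal higher-order convergence by changing only the width of the collar, with no information about the classical solution (part (iii)).
\end{itemize}

Sections \ref{sec:back} and \ref{sec:spaces} introduce the operators, spaces and boundary value problems. Section \ref{sec:comp} compares the nonlocal problems with classical problems on nearby domains. Section \ref{sec:ops} reduces the operators near the boundary to one dimension, and Section \ref{sec:half} solves the one-dimensional problem. The convergence theorems are proved in Section \ref{sec:conv}.

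\section{Background}\label{sec:back}
Throughout, $\Om\subset\R^d$, $d\ge2$, is a nonempty bounded open set, $\Gam=\partial\Om$, and $0<\del\le1$. Let $r$ be the signed distance to $\Gam$, positive in $\Om$, and put
\[
\Om_t=\{r>t\},\qquad \Om^t=\{r>-t\}.
\]
Functions are extended by zero unless stated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and also $\|\cdot\|$ for the operator norm on $L^2(\Om)$. The space $H^k_0(U)$ is the closure of $C_c^\infty(U)$ in $H^k(\R^d)$, and $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$. In all statements, the constants $c,C>0$ and the meaning of ``small'' depend only on $d$ and $\Om$.

\subsection{Operators}
\begin{assumption}[Kernel]
The kernel $\rho$ belongs to the weakly compact set $\cP$ of rotation invariant probability measures on the closed unit ball.
\end{assumption}
For a measure $\mu$, let $\mu_\del$ be its image under $z\mapsto\del z$. Our estimates are uniform in $\rho$, so $\rho$ may vary with $\del$. In particular, all the families of mollifiers in \cite{RTT} are covered.

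\begin{definition}[Nonlocal Laplacian and biharmonic]
For smooth $u$ let
\[
\cL_\del u(x)=d\int\frac{u(x+z)+u(x-z)-2u(x)}{|z|^2}\,\rho_\del(dz),
\]
where an atom at the origin contributes $\rho(\{0\})\Delta u(x)$. The nonlocal biharmonic operator is $\cL_\del^2$.
\end{definition}
This is the scaled operator of \cite{RTT}. There the integral is restricted to $\Om$, which makes no difference for functions vanishing off $\Om_\del$.

\subsection{Properties of the symbol}
Let $\nu$ be the image under $z\mapsto z_1$ of the probability measure $d\,z_1^2|z|^{-2}\rho(dz)$, the weight being $1$ at $z=0$. The symbol of $-\cL_\del$ is $m_\del(\xi)=|\xi|^2\kap(\del|\xi|)$, where
\begin{equation}\label{kappa}
\kap(s)=\int_{-1}^1\sinc^2\Big(\frac{st}2\Big)\nu(dt)=\int\kap_0(s|z|)\,\rho(dz).
\end{equation}
Here $\sinc s=s^{-1}\sin s$ and $\kap_0(s)=2d\,s^{-2}\fint_{S^{d-1}}(1-\cos s\theta_1)\,d\theta$.

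\begin{lemma}\label{lem:symbol}
The function $\kap$ is even and entire, and the following hold for real $s,\sigma$.
\begin{enumerate}[(i)]
\item $c(1+s^2)^{-1}\le\kap(s)\le1$, $\ 1-\kap(s)\le Cs^2\kap(s)$, and $\kap(s+\sigma)\le C(1+\sigma^2)\kap(s)$.
\item There is $\eta=\eta(d)\in(0,\frac12)$ such that $|\kap(s+i\sigma)-\kap(s)|\le\frac12\kap(s)$ for $|\sigma|\le2\eta$.
\item $\kap(|\xi|)=\hat K(\xi)$ for a radial probability measure $K$ on $\overline B_1$. Thus $\cL_\del u=\Delta(K_\del*u)$.
\item $\hat\beta(\xi)^2\le\kap(|\xi|)$ for a radial probability measure $\beta$ on $\overline B_{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the real line $\kap_0>0$, and $s^2\kap_0(s)\to2d$ at infinity by the Riemann--Lebesgue lemma, since $d\ge2$. So $\kap_0(s)$ is comparable to $(1+s^2)^{-1}$. Together with \eqref{kappa}, which also gives $0\le1-\kap\le\min(1,s^2)$, this proves (i). For $|\sigma|\le1$ we have $|\kap_0'(s+i\sigma)|\le C(1+s^2)^{-1}\le C\kap_0(s)$. Hence $|\kap'(s+i\sigma)|\le C\kap(s)$, and (ii) follows.

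The divergence theorem gives
\begin{gather*}
\frac{2d}{R^2}\Big(\fint_{\partial B_R}u-u(0)\Big)=\int_0^R\frac{2t}{R^2}\Big(\fint_{B_t}\Delta u\Big)dt,\\
\fint_{B_R}\cos(sx_1)\,dx=d\fint_{S^{d-1}}\theta_1^2\sinc(sR\theta_1)\,d\theta .
\end{gather*}
Integrating the first identity against $\rho$, with $R=|z|$, proves (iii). Let $\beta$ be the $\rho$-average of the uniform distributions on $B_{|z|/2}$. By the second identity $\hat\beta(\xi)=\int\sinc(|\xi|t/2)\,\nu(dt)$, so (iv) is the Cauchy--Schwarz inequality.
\end{proof}

If $\rho_n\to\rho$ in $\cP$, then $\kap_n\to\kap$ locally uniformly. Since $0\le-\log\kap(s)\le\log(1+Cs^2)$, the number $\ell$ in \eqref{ell} is finite and continuous on $\cP$. It is positive unless $\rho$ is concentrated at the origin. Jensen's inequality in \eqref{kappa} and the classical integral $\int_0^\infty s^{-2}\log|\sinc s|\,ds=-\pi/2$ give $\ell\le\frac12\int|t|\,\nu(dt)\le\frac12$.

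\section{Nonlocal function spaces and well-posedness}\label{sec:spaces}
We treat the orders $2k=2$ and $2k=4$ together, and usually omit $k$ from the notation. Let $D=\nabla$ if $k=1$ and $D=\Delta$ if $k=2$. Define
\[
E_0(u,v)=(Du,Dv),\qquad E_\del(u,v)=(2\pi)^{-d}\int m_\del^k\,\hat u\,\overline{\hat v}\,d\xi,
\]
and write $E(u)$ for $E(u,u)$. Then $E_\del(u)\le E_0(u)$.

\begin{definition}
$X$ is the Hilbert space of $u\in L^2(\R^d)$ with $\|u\|_X^2=\|u\|^2+E_\del(u)<\infty$. For open $U$, $X(U)$ is the closed subspace of functions vanishing a.e.\ off $U$.
\end{definition}

Let $J$ be convolution with $K_\del$, applied $k$ times. By Lemma \ref{lem:symbol}(i), $(1-\kap(\del|\xi|)^k)^2\le C(\del^2m_\del)^k$. So for $u\in X$ and $v\in H^k$,
\begin{equation}\label{J}
E_\del(u,v)=E_0(Ju,v),\qquad E_0(Ju)\le E_\del(u),\qquad\|u-Ju\|\le C\del^kE_\del(u)^{1/2}.
\end{equation}
It follows by mollification that $E_\del(u,v)=0$ if $u,v\in X$ have supports more than $k\del$ apart.

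Lemma \ref{lem:symbol}(i) also shows that $1+m_\del(\xi)$ is comparable to $(1+|\xi|^2)\kap(\del|\xi|)$, and hence that $1+m_\del(\xi+\xi')\le C(1+|\xi'|)^4(1+m_\del(\xi))$. By Young's inequality, multiplication by a fixed $C_c^\infty$ function is bounded on $X$, uniformly in $\del$ and $\rho$. If $U$ is bounded and Lipschitz, then $C_c^\infty(U)$ is dense in $X(U)$, by a partition of unity, inward translation and mollification.

\begin{proposition}[Well-posedness]\label{prop:wp}
For open $U\subset\Om$ and $f\in L^2(\Om)$ there is a unique $u=G_\del(U)f\in X(U)$ such that $E_\del(u,\phi)=(f,\phi)$ for all $\phi\in X(U)$. It satisfies $\|u\|_X\le C\|f\|$, and
\begin{equation}\label{max}
(G_\del(U)f,f)=\max_{\phi\in X(U)}\big(2(f,\phi)-E_\del(\phi)\big).
\end{equation}
\end{proposition}
\begin{proof}
For $\phi\in X(U)$, \eqref{J} and the classical Poincar\'e inequality give $\|\phi\|\le\|\phi-J\phi\|+\|J\phi\|\le CE_\del(\phi)^{1/2}$. Apply the Riesz representation theorem.
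\end{proof}

The classical Green operator $G(V)$ of a bounded open set $V$ is defined in the same way from $E_0$ and $H_0^k(V)$. We put $G=G(\Om)$, and write $G_k$ and $G_{k,\del}$ when the order matters. Inequalities between operators refer to their quadratic forms on $L^2(\Om)$.

\begin{definition}[Nonlocal hinged and clamped problems]
For $a,b\in[0,2]$, the hinged and clamped solution operators are
\[
\cH_\del^{a,b}=G_{1,\del}(\Om_{a\del})\,G_{1,\del}(\Om_{b\del}),\qquad \cC_\del^a=G_{2,\del}(\Om_{a\del}).
\]
We write $\cH_\del$ when $(a,b)=(1,2)$, and $\cC_\del$ when $a=2$.
\end{definition}
These two choices are the problems of \cite{RTT}. Indeed, $u=\cC_\del f$ is the weak solution of
\[
\cL_\del^2u=f\ \text{ in }\Om_{2\del},\qquad u=0\ \text{ off }\Om_{2\del},
\]
and $u=\cH_\del f$ is that of
\[
\cL_\del^2u=f\ \text{ in }\Om_{2\del},\qquad \cL_\del u=0\ \text{ in }\Om_\del\setminus\Om_{2\del},\qquad u=0\ \text{ off }\Om_\del.
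\]
As in the convergence proof of \cite{RTT}, the latter is read as a pair of Poisson problems for $u$ and $\one_{\Om_\del}\cL_\del u$.

The classical clamped solution is $G_2f$. The classical hinged solution is $u=G_1^2f$, characterized by $u,\Delta u\in H_0^1(\Om)$ and $\Delta^2u=f$. On $C^2$ or convex domains it is the variational solution in $H^2\cap H^1_0$ used in \cite{RTT}. At reentrant corners it need not belong to $H^2$; see \cite{NS}.

\section{Comparison theorems}\label{sec:comp}
\subsection{Arbitrary open sets}
The following result takes the place of compactness.

\begin{theorem}[Comparison]\label{thm:comp}
Let $U\subset\Om$ and $V$ be bounded open sets with $U+B_{3k\del/4}\subset V$. Then
\[
G(U)\le G_\del(U)\le G(V)+C\del^2,
\]
where $C$ depends only on $d$ and the diameter of $\Om$.
\end{theorem}
\begin{proof}
The first inequality follows from \eqref{max} and $E_\del\le E_0$. For the second, let $\beta'$ be the uniform distribution on $B_{1/8}$, and let $\mu$ be the $k$-fold convolution power of $(\beta*\beta')_\del$. With $h(\xi)=\min(1,\del^2|\xi|^2)$, Lemma \ref{lem:symbol} gives
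\[
|1-\hat\mu|\le Ch\le C\del^2m_\del,\qquad m_\del^k-|\xi|^{2k}\hat\mu^2\ge m_\del^k\big(1-\hat\beta'(\del\xi)^{2k}\big)\ge c\,m_\del^kh .
\]
Let $u=G_\del(U)f$. Then $\mu*u\in H^k$ has compact support in $V$, and $N=E_\del(u)-E_0(\mu*u)$ is nonnegative. Therefore
\[
(G_\del(U)f,f)=2(f,u)-E_\del(u)\le(G(V)f,f)+2\|f\|\,\|u-\mu*u\|-N .
\]
If $k=1$, then $\|u-\mu*u\|^2\le C\del^2N$. If $k=2$, then $\|u-\mu*u\|\le C\del^2E_\del(u)^{1/2}\le C\del^2\|f\|$. In both cases the last two terms add up to at most $C\del^2\|f\|^2$.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $\omega_k(t)=\|G_k-G_k(\Om_t)\|$. Then $\omega_k(t)\to0$ as $t\to0$, and
\[
\omega_k(t)\ge\|G_k\|-\|G_k(\Om_t)\|\ge ct\qquad(0<t\le1).
\]
\end{lemma}
\begin{proof}
We have $G(\Om_t)=P_tG$, where $P_t$ is the $E_0$-orthogonal projection of $H_0^k(\Om)$ onto $H^k_0(\Om_t)$. These projections tend strongly to the identity, and $G:L^2\to H^k_0(\Om)$ is compact. So $\omega_k(t)\to0$. If $\Om\subset B_R$, then $(1+t/R)\Om_t\subset\Om$, and scaling gives $(1+t/R)^{2k}\|G(\Om_t)\|\le\|G\|$.
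\end{proof}

\subsection{Lipschitz domains}
In this subsection $\Om$ is Lipschitz. A \emph{chart} consists of orthonormal coordinates $(x',x_d)$, a Lipschitz function $\varphi$ on $\R^{d-1}$ and a number $R>0$, such that $\Om$ coincides with $\{x_d>\varphi(x')\}$ in $Z_{2R}$, where
\[
Z_R=\{|x'|<R,\ |x_d-\varphi(x')|<R\}.
\]
Fix finitely many $\chi_j\in C_c^\infty(\R^d)$, $j\ge0$, with sum $1$ near $\overline\Om$, such that $\supp\chi_0\subset\Om$ and every other $\chi_j$ is supported in the set $Z_R$ of a chart. Let $\be_j$ be the $x_d$-direction of that chart, and let $\be_0=0$. For small $s>0$ put
\[
\tau_jh=h(\cdot-s\be_j),\qquad Sh=\sum_j\tau_j(\chi_jh).
\]
There is $M_0=M_0(\Om)$ with the following property: if $s\ge M_0t$ and $\supp h\subset\overline{\Om^t}$, then $Sh$ has compact support in $\Om_t$. For such $h$ we also have $\|Sh-h\|\le Cs\|h\|_{H^1}$.

\begin{lemma}[Translations]\label{lem:trans}
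Let $g\in L^2(\Om)$, $v=Gg$ and $[g]^2=\|g\|\,(Gg,g)^{1/2}$. For small $s$ and $t$,
\begin{gather}
\|(I-\tau_j)(\chi_jDv)\|+\|D(v-Sv)\|\le Cs^{1/2}[g],\label{shift}\\
\|Dv\|_{L^2(\Om\setminus\Om_t)}\le Ct^{1/2}\|g\|.\label{strip}
\end{gather}
If $w\in H^k(\R^d)$ is supported in $\overline{\Om^t}$, $\Delta^kw=0$ in $\Om_t$, and $s\ge M_0t$, then
\begin{equation}\label{recip}
\Big|(g,w)-\sum_j\big((\tau_j^{-1}-\tau_j)(\chi_jDv),Dw\big)\Big|\le Cs\|g\|\,\|Dw\|.
\end{equation}
\end{lemma}
\begin{proof}
The commutator $[D,\chi_j]$ has order $k-1$, so
\begin{equation}\label{comm}
\|(I-\tau_j)[D,\chi_j]h\|\le Cs\|h\|_{H^k}.
\end{equation}
The function $\phi=(I-\tau_j)(\chi_jv)$ lies in $H^k_0(\Om)$. Since translations preserve $E_0$, we have $E_0(\phi)=2E_0(\chi_jv,\phi)$. In $\Om$,
\[
(-\Delta)^k(\chi_jv)=\chi_jg+[(-\Delta)^k,\chi_j]v,
\]
and the right side has norm at most $C\|g\|$ in $H^{1-k}(\R^d)$. Also $\|\phi\|_{H^{k-1}}\le Cs\|Dv\|=Cs(Gg,g)^{1/2}$. Thus $E_0(\phi)\le Cs[g]^2$. Together with \eqref{comm}, this gives \eqref{shift}. For $s=M_0t$ the function $Sv$ vanishes off $\Om_t$, which gives \eqref{strip}.

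For \eqref{recip}, note that $(g,Sw)=E_0(v,Sw)$ and $E_0(Sv,w)=0$. Hence
\[
(g,Sw)=\sum_j\Big[\big(Dv,(\tau_j-I)D(\chi_jw)\big)-\big((\tau_j-I)D(\chi_jv),Dw\big)\Big].
\]
Move $\chi_j$ past $D$ by \eqref{comm}, replace $\chi_j\tau_j^{-1}Dv$ by $\tau_j^{-1}(\chi_jDv)$, and replace $Sw$ by $w$ on the left. Each step costs at most $Cs\|g\|\,\|w\|_{H^k}\le Cs\|g\|\,\|Dw\|$.
\end{proof}

\begin{coro}\label{cor:rate}
For $a\in[0,2]$, small $\del$ and $f\in L^2(\Om)$,
\[
\|Gf-G_\del(\Om_{a\del})f\|^2\le C\del^2\big([f]^2+\del\|f\|^2\big)\le C\del^2\|f\|^2 .
\]
\end{coro}
\begin{proof}
Let $t=2\del$ and $s=M_0t$. By \eqref{shift},
\[
((G-G(\Om_t))g,g)=\min_{\phi\in H^k_0(\Om_t)}E_0(v-\phi)\le C\del[g]^2 .
\]
For $w=G(\Om^t)g-v$, \eqref{shift} and \eqref{recip} give $\|Dw\|^2=(g,w)\le C(\del^{1/2}[g]+\del\|g\|)\|Dw\|$. So the operator $A'=G(\Om^t)-G(\Om_t)+C\del^2$ satisfies $(A'g,g)\le C\del([g]^2+\del\|g\|^2)$.

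By Theorem \ref{thm:comp}, the symmetric operator $A=G-G_\del(\Om_{a\del})$ satisfies $-A'\le A\le A'$. Hence $(Af,g)^2\le(A'f,f)(A'g,g)$, and the claim follows.
\end{proof}

\begin{coro}[Energy estimate]\label{cor:energy}
Let $a\in[0,2]$, $u=Gf$, $u_\del=G_\del(\Om_{a\del})f$ and $w=u-Ju_\del$. Then $w$ is supported in $\overline{\Om^{2\del}}$ and $\Delta^kw=0$ in $\Om_{a\del}$. For small $\del$,
\[
\|Dw\|^2+E_\del(u-u_\del)\le C\del\|f\|^2,\qquad\|u_\del-Ju_\del\|\le C\del^{1+k/2}\|f\| .
\]
\end{coro}
\begin{proof}
The equation for $w$ follows from \eqref{J}. Put
\[
N=E_\del(u-u_\del)+\big(E_0(u)-E_\del(u)\big)=E_\del(u_\del)-2E_0(Ju_\del,u)+E_0(u).
\]
Then $N\ge E_\del(u-u_\del)$, and $N\ge\|Dw\|^2$ by \eqref{J}. With $s=2M_0\del$ we have $E_0(w,Su)=0$. So, by Corollary \ref{cor:rate} and \eqref{shift},
\[
N=(f,u_\del-u)+2E_0(w,u-Su)\le C\del\|f\|^2+C\del^{1/2}\|f\|N^{1/2}.
\]
Thus $N\le C\del\|f\|^2$. For $k=2$ the last claim is contained in \eqref{J}. For $k=1$ it follows from
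\[
\|(I-J)(u-u_\del)\|^2\le C\del^2E_\del(u-u_\del),\qquad\|(I-J)u\|^2\le C\del^2\big(E_0(u)-E_\del(u)\big).\qedhere
\]
\end{proof}

\section{Convergence of the nonlocal operators near the boundary}\label{sec:ops}
A superscript $\flat$ marks one-dimensional objects. Thus $\cL_\del^\flat$, $E_\del^\flat$ and $X^\flat$ are built from the symbol $s^2\kap(\del s)$ on $\R$, and $\mu^\flat$ is the marginal of a radial measure $\mu$. We write $J^\flat$ for the multiplier $\kap(s)^k$; it is convolution with a probability measure on $[-k,k]$. Let $\one_+$ be the indicator of $(0,\infty)$.

\subsection{Scaled operators}
Fix a chart of a Lipschitz domain, with vertical direction $\be$. Let $\Sigma$ be the whole graph of $\varphi$. Put $\lambda=(1+|\nabla\varphi|^2)^{1/2}$, and let $\bn=(-\nabla\varphi,1)/\lambda$ be the inner normal. Define
\[
T_\del h(x,t)=h(x+\del\lambda(x)t\,\be),\qquad(x,t)\in\Sigma\times\R .
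\]
Then $\del^{1/2}T_\del$ is unitary from $L^2(\R^d)$ onto $L^2(\Sigma\times\R,dS\,dt)$. At every $x\in\Sigma\cap Z_R$ where $\varphi$ is differentiable,
\begin{equation}\label{dist}
\del^{-1}r(x+\del\lambda t\,\be)\to t\qquad\text{as }\del\to0 .
\end{equation}

\begin{lemma}\label{lem:mult}
Let $\del_n\to0$, and let $b_n$ be uniformly bounded continuous functions on $\R^d$ converging locally uniformly to $b$. If $T_{\del_n}h_n\rightharpoonup h$ weakly, then
\[
T_{\del_n}\,b_n(-i\del_n\nabla)h_n\rightharpoonup b(-i\bn(x)\partial_t)\,h .
\]
\end{lemma}
\begin{proof}
Let $M_n[b]=T_{\del_n}b(-i\del_n\nabla)T_{\del_n}^{-1}$ and $M[b]=b(-i\bn\partial_t)$. It suffices to show that $M_n[b_n]\to M[b]$ strongly, since this then also holds for the adjoints.

In the variables $x'$ and $\sigma=\lambda t$, the measure $dS\,dt$ is Lebesgue measure. For $b(\xi)=e^{iy\cdot\xi}$,
\[
M_n[b]h(x',\sigma)=h\Big(x'+\del_ny',\ \sigma+y_d-\frac{\varphi(x'+\del_ny')-\varphi(x')}{\del_n}\Big).
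\]
By Rademacher's theorem this tends in $L^2$ to $h(x',\sigma+\lambda\bn\cdot y)=M[b]h$, first for $h\in C_c$ and then, by density, for all $h$. Integration in $y$ gives $M_n[b]\to M[b]$ strongly for Schwartz functions $b$, and uniform approximation gives it for $b\in C_c$.

In general, for $\theta\in C_c(\R^d)$ we have $M_n[\theta]\to M[\theta]$ and $M_n[b_n]M_n[\theta]=M_n[b_n\theta]\to M[b]M[\theta]$. So $M_n[b_n]\to M[b]$ on the ranges of the operators $M[\theta]$, whose union is dense.
\end{proof}

\subsection{Boundary values}
On a Lipschitz domain $DGg$ need not lie in $H^1(\Om)$. We obtain its trace from the following classical result.

\begin{theorem}[Dahlberg \cite{D1,D2}; see also \cite{Kenig}]\label{thm:dahlberg}
In a bounded Lipschitz domain $Y$, harmonic measure has a square integrable density with respect to surface measure. The Poisson integral $h$ of a function in $L^2(\partial Y)$ converges nontangentially a.e.\ to that function, and its nontangential maximal function $h^*$ lies in $L^2(\partial Y)$.
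\end{theorem}

Write $\bn_1=\bn$ and $\bn_2=1$.

\begin{lemma}\label{lem:trace}
Let $\Om$ be Lipschitz. There is a bounded linear map $\gamma:L^2(\Om)\to L^2(\Gam)$ with the following property. For every chart, $\zeta\in C_c^\infty(Z_R)$, $M>0$ and $v=Gg$,
\[
T_\del(I-\tau)(\zeta Dv)\to\zeta\,(\gamma g)\,\bn_k\,\one_{(0,M/\lambda)}(t)\quad\text{in }L^2(\Sigma\times\R),
\]
where $\tau h=h(\cdot-M\del\be)$.
\end{lemma}
\begin{proof}
Subtracting a Newtonian potential of $g$, or its gradient, we write $Dv=F+h$ in $\Om$, with $F\in H^1(\R^d)$ and $h$ harmonic. For a function $\phi$, let $\phi[t]$ denote the slice $x'\mapsto\phi(x',\varphi(x')+t)$. The map $t\mapsto F[t]$ lies in $H^1(\R;L^2)$ and is therefore bounded. So by \eqref{strip} there are $t_n\downarrow0$ for which $h[t_n]$ is bounded in $L^2(|x'|<2R)$.

By Fubini's theorem we can choose $R'\in(R,2R)$ so that $h$ is square integrable on $\{|x'|=R'\}\cap\Om\cap Z_{2R}$. Let $Y$ be the Lipschitz domain $\Om\cap Z_{R'}$. The functions $h(\cdot+t_n\be)$ are harmonic near $\overline Y$ and bounded in $L^2(\partial Y)$. Passing to a weak limit shows that $h$ is the Poisson integral of an $L^2(\partial Y)$ function.

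By Theorem \ref{thm:dahlberg} and dominated convergence, $(\zeta h)[t]$ has a limit in $L^2$ as $t\downarrow0$. The interior gradient estimate bounds $|\partial_t(\zeta h)[t]|$ by a multiple of $h^*/t$. Consequently, as $s\to0$,
\[
\frac1s\int_0^\infty\|(\zeta h)[t+s]-(\zeta h)[t]\|^2dt=\int_0^\infty\|(\zeta h)[st+s]-(\zeta h)[st]\|^2dt\to0,
\]
because the last integrand tends to zero and is dominated by a multiple of $\min(1,t^{-2})$. The same expression for $\zeta F$ is $O(s)$. Since $Dv=0$ below the graph, this proves the claimed convergence with the boundary value of $Dv$ in place of $(\gamma g)\bn_k$.

This boundary value is the Sobolev trace of $F$ plus the nontangential limit of $h$, so it does not depend on the chart. Its norm is at most $C\|g\|$ by \eqref{strip}. For $k=1$ it is normal. Indeed, $(\zeta v)[t]\to0$ in $L^2$, so the $L^2$ limit of $\nabla_{x'}\big((\zeta v)[t]\big)$, which is the boundary value of $\zeta(\nabla_{x'}v+\partial_dv\,\nabla\varphi)$, must vanish.
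\end{proof}

\begin{definition}[Boundary operator]
Let $Q_k=\gamma^*\gamma$. Thus, with $u=G_kf$ and $v=G_kg$,
\[
(Q_1f,g)=\int_\Gam\partial_\bn u\,\partial_\bn v\,dS,\qquad(Q_2f,g)=\int_\Gam\Delta u\,\Delta v\,dS .
\]
\end{definition}

\subsection{Smooth boundaries}
Now let $\Om$ be of class $C^4$. Choose $r_0>0$ so that $(x,t)\mapsto x+t\bn(x)$ gives coordinates near $\{|r|\le3r_0\}$. There $r$ is $C^4$, the projection $\pi$ onto $\Gam$ is $C^3$, and the Jacobian $\jmath$ of these coordinates is $C^2$. Moreover $\jmath$ is a polynomial in $t$, $\jmath=1$ on $\Gam$, and $\nabla r\cdot\nabla\log\jmath=\Delta r$. For $h\in H^2(\Gam)$, and $\Psi$ supported in $(-3r_0,3r_0)$, put
\begin{equation}\label{lift}
\alpha=\jmath^{-1/2}\,h\circ\pi,\qquad\cI\Psi=\alpha\,\Psi(r),\qquad\cR=\cL_\del\cI-\cI\cL_\del^\flat .
\end{equation}

\begin{lemma}\label{lem:wave}
For small $\del$, and $\Psi$ with compact support in $(-2r_0,2r_0)$,
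\[
\|\cI\Psi\|=\|h\|_{L^2}\|\Psi\|,\quad\|\cR\Psi\|\le C\|h\|_{H^2}\|\Psi\|,\quad\|\cI\Psi\|_X\le C\|h\|_{H^2}\|\Psi\|_{X^\flat}.
\]
\end{lemma}
\begin{proof}
By mollification we may assume that $\Psi$ is smooth. The first identity is a change of variables. Since $2\nabla\alpha\cdot\nabla r+\alpha\Delta r=0$, we have $\Delta\cI\Psi=\cI\Psi''+(\Delta\alpha)\Psi(r)$. Let $\Psi_s=\frac12(\Psi(\cdot+s)+\Psi(\cdot-s))$ for $|s|\le\del$. Then
\[
y(s)=\cos(s\sqrt{-\Delta})\,\cI\Psi-\cI\Psi_s
\]
solves $y_{ss}-\Delta y=(\Delta\alpha)\Psi_s(r)$ with zero initial data. Duhamel's formula gives $\|y(s)\|\le Cs^2\|h\|_{H^2}\|\Psi\|$. By \eqref{kappa},
\[
\cR\Psi=\int 2(\del t)^{-2}y(\del t)\,\nu(dt),
\]
where the integrand is $(\Delta\alpha)\Psi(r)$ at $t=0$. This proves the second bound. The third follows from the first two, because $E_\del(\phi)$ equals $-(\cL_\del\phi,\phi)$ or $\|\cL_\del\phi\|^2$.
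\end{proof}

\section{The nonlocal steady state problem on a half-line}\label{sec:half}
We use Wiener--Hopf factorization. Let $\Hardy$ be the Hardy space of $\{\Re p>0\}$, that is, the space of Laplace transforms of functions in $L^2(0,\infty)$. On the axis $p=is$ these are Fourier transforms, and $(\Hardy)^\perp=\overline{\Hardy}$ corresponds to $L^2(-\infty,0)$. Define
\[
\Theta(p)=\exp\Big(\frac k{2\pi}\int_\R\frac{p\,\log\kap(s)}{p^2+s^2}\,ds\Big),\qquad\Re p>0 .
\]
Then $\log|\Theta|$ is the Poisson integral of $\frac k2\log\kap$. So $\Theta$ is an outer function with $|\Theta|\le1$ and $|\Theta(is)|^2=\kap(s)^k$. By the Beurling--Lax theorem \cite{Lax}, multiplication by a bounded outer function has dense range in $\Hardy$.

By Lemma \ref{lem:symbol}(ii), $\log\kap(ip)$ is holomorphic for $|\Re p|<2\eta$. The real part of $\log\Theta(p)-\frac k2\log\kap(ip)$ vanishes on the imaginary axis. By Schwarz reflection, $\Theta$ continues holomorphically, without zeros, to $\Re p>-2\eta$. Since $\Theta(\bar p)=\overline{\Theta(p)}$, and $p^{-1}\log\Theta(p)\to-k\ell$ as $p\downarrow0$, we have
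\begin{equation}\label{Theta}
\Theta(p)\Theta(-p)=\kap(ip)^k\quad(|\Re p|<2\eta),\qquad\Theta(0)=1,\qquad\Theta'(0)=-k\ell .
\end{equation}

\begin{lemma}\label{lem:half}
Let $a\in[0,2]$ and $\gamma_0\in\R$. Let $y$ be a tempered distribution on $\R$ with $\kap^{k/2}\hat y\in L^2$ and $y=\gamma_0\one_+$ on $(-\infty,a)$. Suppose that
\[
W=\gamma_0(\one_+-J^\flat\one_+)+J^\flat y
\]
vanishes on $(a,\infty)$. Then $\supp W\subset[-2,2]$ and $\int W\,dt=(a-k\ell)\gamma_0$.
\end{lemma}
\begin{proof}
We have $W=\gamma_0\one_+-J^\flat(\gamma_0\one_+-y)$, which vanishes for $t<-2$. Subtracting $\gamma_0\one_{(0,a)}$ from both $y$ and $W$, and translating by $a$, reduces the second claim to the case $a=0$. On the imaginary axis,
\[
\hat W=\gamma_0\frac{1-\overline\Theta}{is}+\overline\Theta\,Z,\qquad\text{where}\quad Z=\gamma_0\frac{1-\Theta}{is}+\Theta\hat y .
\]
By \eqref{Theta}, $(1-\Theta)/p\in\Hardy$. Also $\Theta\hat y\in\Hardy$: it is the $L^2$ limit of $\Theta\hat y\hat\phi_\eps$ for mollifiers $\phi_\eps$ supported in $(0,\eps)$, and $y*\phi_\eps\in L^2(0,\infty)$. Thus $Z\in\Hardy$.

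Both $\hat W$ and $(1-\overline\Theta)/(is)$ are orthogonal to $\Hardy$. Hence $Z\perp\Theta\Hardy$, and so $Z=0$. Letting $s\to0$ gives $\hat W(0)=\gamma_0\Theta'(0)=-k\ell\gamma_0$.
\end{proof}

For the higher-order estimates we also need the boundary layer itself. In the next lemma $\del=1$.

\begin{lemma}\label{lem:profile}
Let $a=k\ell$. There are a polynomial $P$, equal to $t$ if $k=1$ and to $\frac12t^2+b_0$ with $|b_0|\le C$ if $k=2$, and a function $\Xi=\sum_{j\ge-4}\Xi_j$, such that
\begin{gather*}
\Xi=-P\ \text{ on }(-3,a),\qquad(\cL_1^\flat)^k\,\Xi=0\ \text{ on }(a,\infty),\\
\supp\Xi_j\subset[j-1,j+1],\qquad\|\Xi_j\|_{X^\flat}\le Ce^{-\eta j}.
\end{gather*}
\end{lemma}
\begin{proof}
Inserting Lemma \ref{lem:symbol}(i) into the Poisson integral shows that $|\Theta(p)|\ge c|1+p|^{-k}$ for $\Re p\ge0$, and that $|\Theta(p)|$ is comparable to $\kap(\Im p)^{k/2}$ for $0\le\Re p\le\eta$. By \eqref{Theta} and Lemma \ref{lem:symbol}(ii), the latter holds for $|\Re p|\le\eta$.

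By the Paley--Wiener theorem, $F(p)=e^{-ap}p^{-k-1}/\Theta(p)$ is the Laplace transform of a function $\Phi$ supported in $[a,\infty)$, with $e^{-\eta t}\Phi\in L^2$. On $\Re p=\eta$, the transform of $(\cL_1^\flat)^k\Phi$ is
\[
p^{2k}\kap(ip)^kF(p)=e^{-ap}\,p^{k-1}\Theta(-p).
\]
The factor $p^{k-1}\Theta(-p)$ is holomorphic and polynomially bounded for $\Re p\le\eta$. Therefore $(\cL_1^\flat)^k\Phi$ is supported in $(-\infty,a]$.

Since $a=k\ell$, we have $e^{-ap}/\Theta(p)=1+b_0p^2+O(p^3)$, and $|b_0|\le C$ by Cauchy's estimate. So the principal part of $F$ at $0$ is the transform of $P\one_+$. Take a smooth $\vartheta$ with $\vartheta=0$ on $(-\infty,-4]$ and $\vartheta=1$ on $[-3,\infty)$, and put $\Xi=\Phi-\vartheta P$. The first two claims hold because $(\cL_1^\flat)^k=J^\flat\partial_t^{2k}$ and $\deg P<2k$.

The two-sided transform of $\vartheta P$ is $p^{-k-1}$ times that of $(\vartheta P)^{(k+1)}\in C_c^\infty$, and it has the same principal part as $F$. So the transform of $\Xi$ is holomorphic for $|\Re p|\le\eta$. It is bounded there by $C(1+|s|)^{-k-1}\kap(s)^{-k/2}$, where $s=\Im p$; near $p=0$ this follows from the maximum principle. Since $1+s^2\kap\le C(1+s^2)\kap$, moving the line of inversion to $\Re p=-\eta$ gives $\|e^{\eta t}\Xi\|_{X^\flat}\le C$. Finally, let $\Xi_j=\sigma(\cdot-j)\Xi$, where $\sigma\in C_c^\infty(-1,1)$ and $\sum_j\sigma(\cdot-j)=1$.
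\end{proof}

\section{Convergence results}\label{sec:conv}
We first prove two theorems on Green operators. For $k=1$ they concern the nonlocal Poisson problem.

\begin{theorem}[First-order expansion]\label{thm:first}
Let $\Om$ be Lipschitz and $k\in\{1,2\}$. As $\del\to0$,
\[
\big\|G_{k,\del}(\Om_{a\del})-G_k+(a-k\ell)\,\del\,Q_k\big\|=o(\del),
\]
uniformly in $\rho\in\cP$ and $a\in[0,2]$.
\end{theorem}
\begin{proof}
By compactness, and the continuity of $\ell$, it suffices to consider sequences $\del_n\to0$, $\rho_n\to\rho$, $a_n\to a$, and to prove that
\[
A_n=\del_n^{-1}\big(G-G_{\del_n}(\Om_{a_n\del_n})\big)\to(a-k\ell)Q_k\quad\text{in norm}.
\]
We index all objects by $n$. Fix $f,g\in L^2(\Om)$, and put $u=Gf$, $u_n=G_{\del_n}(\Om_{a_n\del_n})f$,
\[
w_n=u-J_nu_n,\qquad Y_n=\kap_n(\del_n|\nabla|)^{k/2}D(u-u_n).
\]

\textbf{Step 1.} Work in the chart of some $\chi_j$, $j\ge1$, and let $\Sigma_0=\Sigma\cap\supp\chi_j$. Since $\|Y_n\|^2=E_{\del_n}(u-u_n)$, Corollary \ref{cor:energy} shows that $T_nDw_n$ and $T_nY_n$ are bounded in $L^2(\Sigma\times\R)$. Pass to a subsequence along which both converge weakly, in every chart. Let $W$ and $Y$ be the scalar products of the limits with $\bn_k$. Define $y(x,\cdot)$ by $\hat y=\kap^{-k/2}\hat Y$, the transform being taken in $t$.

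Let $\mu_n\to\mu$ be radial probability measures on $\overline B_2$. For each $L>0$,
\begin{equation}\label{local}
T_n\big((\mu_n)_{\del_n}*Du\big)\rightharpoonup(\gamma f)\,\bn_k\,(\mu^\flat*\one_+)\quad\text{in }L^2(\Sigma_0\times(-L,L)).
\end{equation}
Indeed, take $\zeta=1$ near $\supp\chi_j$, and take $M$ large in terms of $L$. For large $n$, replacing $Du$ by $(I-\tau)(\zeta Du)$ does not change the left side on this set. Then Lemmas \ref{lem:trace} and \ref{lem:mult} apply.

Now $Dw_n=(Du-J_nDu)+\kap_n(\del_n|\nabla|)^{k/2}Y_n$. So \eqref{local} and Lemma \ref{lem:mult} give
\[
W=(\gamma f)(\one_+-J^\flat\one_+)+J^\flat y\quad\text{on }\Sigma_0\times\R .
\]

\textbf{Step 2.} We check the support conditions of Lemma \ref{lem:half}. Let $\phi$ be a smooth radial mollifier supported in $B_\eps$, $\eps<1$. Then $\phi_{\del_n}*D(u-u_n)=b_n(-i\del_n\nabla)Y_n$, where the symbols $b_n=\hat\phi\,\kap_n^{-k/2}$ are uniformly bounded by Lemma \ref{lem:symbol}(i). By Lemma \ref{lem:mult} and \eqref{local},
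\[
\bn_k\cdot T_n(\phi_{\del_n}*Du_n)\rightharpoonup\phi^\flat*\big((\gamma f)\one_+-y\big)
\]
on each set $\Sigma_0\times(-L,L)$. Since $u_n=0$ off $\Om_{a_n\del_n}$, \eqref{dist} shows that the left side is eventually zero at a.e.\ $(x,t)$ with $t<a-\eps$. So the right side vanishes there. Letting $\eps\to0$ along a sequence, we get $y(x,\cdot)=\gamma f(x)\one_+$ on $(-\infty,a)$ for a.e.\ $x\in\Sigma_0$.

Similarly, by Lemma \ref{lem:mult},
\[
T_n\big(\del_n^kD^*(\phi_{\del_n}*Dw_n)\big)\rightharpoonup(-\partial_t)^k(\phi^\flat*W).
\]
Since $D^*Dw_n=0$ in $\Om_{a_n\del_n}$, the left side is eventually zero at a.e.\ $(x,t)$ with $x\in\Sigma_0$ and $t>a+\eps$. Thus $W(x,\cdot)$ is a polynomial on $(a,\infty)$. Being square integrable, it vanishes there. Lemma \ref{lem:half} now gives, for a.e.\ $x\in\Sigma_0$,
\begin{equation}\label{massW}
\supp W(x,\cdot)\subset[-2,2],\qquad\int W(x,t)\,dt=(a-k\ell)\,\gamma f(x).
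\end{equation}

\textbf{Step 3.} Apply \eqref{recip} to $w_n$ with $s=M\del_n$, where $M\ge2M_0$ and $M\ge2\lambda$ in all charts. By Corollary \ref{cor:energy},
\[
(A_nf,g)=\del_n^{-1}\sum_{j\ge1}\big((\tau_j^{-1}-\tau_j)(\chi_jDGg),Dw_n\big)+O(\del_n^{1/2}).
\]
We have $\tau_j^{-1}-\tau_j=(I+\tau_j^{-1})(I-\tau_j)$. So by Lemma \ref{lem:trace}, $T_n$ applied to the first factor converges strongly to $\chi_j(\gamma g)\bn_k\one_{\{|t|<M/\lambda\}}$. With \eqref{massW} we obtain
\[
(A_nf,g)\to(a-k\ell)\sum_{j\ge1}\int_\Gam\chi_j\,\gamma f\,\gamma g\,dS=(a-k\ell)(Q_kf,g).
\]
The limit does not depend on the subsequence. Hence $A_n\to(a-k\ell)Q_k$ in the weak operator topology.

\textbf{Step 4.} Let $\Pi$ be the spectral projection of the compact operator $G$ for $[\eps,\infty)$. It has finite rank, so $\Pi A_n\Pi$ converges in norm. By Corollary \ref{cor:rate},
\[
\|(I-\Pi)A_n\|^2=\|A_n(I-\Pi)\|^2\le C(\eps^{1/2}+\del_n),
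\]
and the weak limit obeys the same bound without $\del_n$. Letting $n\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

\begin{theorem}[Calibrated collar]\label{thm:second}
Let $\Om$ be of class $C^4$ and $k\in\{1,2\}$. For small $\del$ and all $\rho\in\cP$,
\[
\|G_{k,\del}(\Om_{k\ell\del})-G_k\|\le C\del^{1+k/2}.
\]
\end{theorem}
\begin{proof}
Let $a=k\ell\le1$, $U=\Om_{a\del}$ and $\eps=\del^{1+k/2}$. Take $f,g\in L^2(\Om)$ of norm one, and put $u=Gf$, $u_\del=G_\del(U)f$ and $v_\del=G_\del(U)g$. On a $C^{2k}$ domain, $G$ is bounded from $L^2(\Om)$ to $H^{2k}(\Om)$ \cite[Ch.~2]{GGS}.

\textbf{Step 1.} Integration along normals gives, for $0<t\le3r_0$,
\begin{equation}\label{normal}
\|\phi\|_{L^2(|r|<t)}\le Ct^{1/2}\|\phi\|_{L^2(\Gam)}+Ct\|\nabla\phi\|_{L^2(|r|<t)}\le Ct^{1/2}\|\phi\|_{H^1}.
\end{equation}
So $\|\nabla^kGg\|_{L^2(r<t)}\le Ct^{1/2}$. By Corollary \ref{cor:energy} and Plancherel's theorem, $\|\nabla^k(Gg-Jv_\del)\|\le C\del^{1/2}$ and $\|v_\del-Jv_\del\|\le C\eps$. Also $Jv_\del$ vanishes for $r<-2\del$, so we may apply Poincar\'e's inequality $k$ times along normals. For $\del\le t\le3r_0$ this gives
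\begin{equation}\label{dual}
\|\nabla^kJv_\del\|_{L^2(r<t)}\le Ct^{1/2},\qquad\|v_\del\|_{L^2(r<t)}\le Ct^{k+1/2}+C\eps\le Ct^{1+k/2}.
\end{equation}

\textbf{Step 2.} We construct an approximate solution. Extend $u$ to $\tilde u$ with $\|\tilde u\|_{H^{2k}(\R^d)}\le C$. On $\Gam$ we have $\nabla^k\tilde u=(\gamma f)\bn^{\otimes k}$, and $\gamma f$ is bounded in $H^{k-1/2}(\Gam)$. Mollifying $\gamma f$ at scale $\del$ in charts gives $h\in H^2(\Gam)$ with
\begin{equation}\label{h}
\|h-\gamma f\|_{L^2}\le C\del^{k-1/2},\qquad\|h\|_{H^1}\le C\del^{k/2-1},\qquad\|h\|_{H^2}\le C\del^{k-5/2}.
\end{equation}
Use this $h$ in \eqref{lift}. Take $\theta\in C_c^\infty(-4,4)$ with $\theta=1$ on $[-3,3]$. In the notation of Lemma \ref{lem:profile}, put
\begin{gather*}
u^*=\tilde u+(k-1)b_0\del^2\Delta\tilde u,\qquad q=\theta(r/\del)\big(u^*-\alpha\,\del^kP(r/\del)\big),\\
\Psi_j(t)=\del^k\Xi_j(t/\del),\qquad\Psi=\sum_{j\le r_0/\del}\Psi_j,\qquad\phi^*=u^*+\cI\Psi-q .
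\end{gather*}
Then $\phi^*\in X$ vanishes on $\{-3\del<r<a\del\}$. So $\phi=\one_U\phi^*$ is the product of $\phi^*$ with a smooth cutoff, and $\phi\in X(U)$. The supports of $\phi^*-\phi$ and $v_\del$ are at least $3\del$ apart. Therefore
\begin{equation}\label{residual}
(g,u_\del-\phi)=\big[(f,v_\del)-E_\del(u^*,v_\del)\big]+E_\del(q,v_\del)-E_\del(\cI\Psi,v_\del).
\end{equation}
The bracket is $O(\eps)$. Indeed, $E_\del(\tilde u,v_\del)=((-\Delta)^k\tilde u,Jv_\del)=(f,v_\del)+O(\eps)$, and $\|u^*-\tilde u\|_{H^k}\le C\del^2$.

\textbf{Step 3.} We estimate $q$. Let $|\cdot|_\del$ be the $L^2$ norm on $\{|r|<4\del\}$. By \eqref{normal} and \eqref{h},
\[
|\alpha|_\del\le C\del^{1/2},\qquad|\nabla\alpha|_\del+|\nabla^{k+1}\tilde u|_\del\le C\del^{(k-1)/2},\qquad|\nabla^2\alpha|_\del\le C\del^{k-2}.
\]
The tensor $F=\nabla^k\tilde u-\alpha(\nabla r)^{\otimes k}$ has boundary value $(\gamma f-h)\bn^{\otimes k}$. So \eqref{normal} gives $|F|_\del\le C\del^{(k+1)/2}$. Let $z=\tilde u-\alpha r^k/k!$. On the layer,
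\[
|\nabla^kz-F|\le C\big(\del|\alpha|+\del|\nabla\alpha|+\del^2|\nabla^2\alpha|\big),
\]
and the derivatives of $z$ of order less than $k$ vanish on $\Gam$. Using \eqref{normal} again, we find
\[
|\nabla^iz|_\del\le C\del^{k-i}\del^{(k+1)/2}\qquad(0\le i\le k).
\]
For $k=2$ the function $\del^2(\Delta\tilde u-\alpha)$ obeys the same bounds, since $\Delta\tilde u-\alpha$ is the matrix trace of $F$. Hence $\|q\|\le C\del^2$ and $\|Dq\|\le C\del^{(k+1)/2}$. By \eqref{dual},
\[
|E_\del(q,v_\del)|=|(Dq,DJv_\del)|\le C\eps .
\]

\textbf{Step 4.} Take $\zeta\in C_c^\infty(\Om_{r_0/4})$ with $\zeta=1$ on $\Om_{r_0/2}$. Only indices $j\ge r_0/(5\del)$ contribute to $E_\del(\cI\Psi,\zeta v_\del)$. By Lemmas \ref{lem:wave} and \ref{lem:profile}, this term is $O(e^{-c/\del})$.

The function $\psi=(1-\zeta)v_\del$ is a limit in $X$ of functions $\psi'\in C_c^\infty(\{a\del<r<\frac34r_0\})$. For these, $\cI^*\psi'\in C_c^\infty(a\del,\frac34r_0)$, and on this interval $(\cL^\flat_\del)^k\Psi=0$. Commuting $\cL_\del$ with $\cI$ and passing to the limit, we obtain
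\[
E_\del(\cI\Psi,\psi)=\begin{cases}-(\cR\Psi,\psi),&k=1,\\ (\cR\cL_\del^\flat\Psi,\psi)+(\cR\Psi,\cL_\del\psi),&k=2.\end{cases}
\]
By scaling, $\|\Psi_j\|\le C\del^{k+1/2}e^{-\eta j}$ and $\|(\cL_\del^\flat)^{k-1}\Psi_j\|\le C\del^{5/2-k}e^{-\eta j}$. So by Lemma \ref{lem:wave} and \eqref{h}, the function $\cR(\cL_\del^\flat)^{k-1}\Psi_j$ has norm at most $Ce^{-\eta j}$. It is supported in $\{r<(j+5)\del\}$, so \eqref{dual} gives
\[
|(\cR(\cL_\del^\flat)^{k-1}\Psi,\psi)|\le C\sum_{j\ge-4}e^{-\eta j}\big((j+5)\del\big)^{1+k/2}\le C\eps .
\]
For $k=2$ we also have $\|\cR\Psi\|\le C\del^2$ and $\|\cL_\del\psi\|\le C$.

Thus \eqref{residual} is $O(\eps)$ for every $g$ of norm one, that is, $\|u_\del-\phi\|\le C\eps$. Finally,
\[
\|\phi-u\|\le\|u^*-\tilde u\|+\|q\|+\|\cI\Psi\|+\|u\|_{L^2(r<\del)}\le C\del^2+C\del^{k+1/2}\le C\eps .\qedhere
\]
\end{proof}

\subsection{Convergence in the hinged problem}
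In the next two theorems $\del$ is small, expansions hold in the operator norm of $L^2(\Om)$, and all remainders are uniform in $\rho\in\cP$.

\begin{theorem}\label{thm:hinged}
Let $\Om\subset\R^d$, $d\ge2$, be a bounded open set.
\begin{enumerate}[(i)]
\item We have $c\del\le\|\cH_\del-G_1^2\|\le C\omega_1(2\del)$. In particular, $\cH_\del\to G_1^2$ in norm.
\item If $\Om$ is Lipschitz, then for $a,b\in[0,2]$,
\[
\cH_\del^{a,b}=G_1^2-\del\big[(a-\ell)Q_1G_1+(b-\ell)G_1Q_1\big]+o(\del).
\]
In particular, $c\del\le\|\cH_\del-G_1^2\|\le C\del$.
\item If $\Om$ is of class $C^4$, then $\|\cH_\del^{\ell,\ell}-G_1^2\|\le C\del^{3/2}$. This order is optimal for each kernel not concentrated at the origin.
\end{enumerate}
\end{theorem}
\begin{proof}
For $a=1$ and $a=2$, Theorem \ref{thm:comp} gives
\[
G_1(\Om_{2\del})\le G_{1,\del}(\Om_{a\del})\le G_1(\Om_{\del/4})+C\del^2 .
\]
By Lemma \ref{lem:omega}, both factors of $\cH_\del$ are within $\omega_1(2\del)$ of $G_1$, and both have norm at most $\|G_1\|-c\del$. Since $\|G_1^2\|=\|G_1\|^2$, this proves (i).

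Applying Theorems \ref{thm:first} and \ref{thm:second} to each factor gives (ii) and the bound in (iii). For optimality, let $f\ge0$ be a first Dirichlet eigenfunction. The nonlocal solution vanishes on $\Om\setminus\Om_{\ell\del}$. By Hopf's lemma, the norm of $G_1^2f$ on this set is at least a multiple of $(\ell\del)^{3/2}$.
\end{proof}

\subsection{Convergence in the clamped problem}
\begin{theorem}\label{thm:clamped}
Let $\Om\subset\R^d$, $d\ge2$, be a bounded open set. For $f\in L^2(\Om)$ put $u=G_2f$ and $u_\del=\cC_\del f$.
\begin{enumerate}[(i)]
\item We have
\[
c\del\le\tfrac12\omega_2(\del/2)\le\|\cC_\del-G_2\|\le\omega_2(2\del),
\]
and $\|\cL_\del u_\del-\Delta u\|^2\le2\omega_2(2\del)\|f\|^2$. In particular, $\cC_\del\to G_2$ in norm.
\item If $\Om$ is Lipschitz, then $\cC_\del^a=G_2-(a-2\ell)\del\,Q_2+o(\del)$ for $a\in[0,2]$. In particular, \eqref{intro} holds, $c\del\le\|\cC_\del-G_2\|\le C\del$, and
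\[
\|\cL_\del u_\del-\Delta u\|^2=2(1-\ell)\,\del\int_\Gam|\Delta u|^2dS+o(\del)\|f\|^2 .
\]
\item If $\Om$ is of class $C^4$, then $\|\cC_\del^{2\ell}-G_2\|\le C\del^2$. For a fixed kernel not concentrated at the origin, no choice of $a\in[0,2]$ gives $o(\del^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:comp} gives
\[
G_2-G_2(\Om_{\del/2})-C\del^2\le G_2-\cC_\del\le G_2-G_2(\Om_{2\del}).
\]
By Lemma \ref{lem:omega} the term $C\del^2$ can be absorbed, which proves the norm bounds in (i). The expansion in (ii) and the bound in (iii) are Theorems \ref{thm:first} and \ref{thm:second}.

Next, $K_\del*u_\del\in H^2_0(\Om)$ has Laplacian $\cL_\del u_\del$. By Lemma \ref{lem:symbol}(i), it differs from $u_\del$ by at most $C\del^2\|f\|$ in $L^2$. Thus
\begin{align*}
\|\cL_\del u_\del-\Delta u\|^2&=(f,u_\del)-2(f,K_\del*u_\del)+(f,u)\\
&=(f,u-u_\del)+O(\del^2)\|f\|^2 .
\end{align*}
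This gives both statements about $\cL_\del u_\del$.

For optimality, take $0\ne u\in C_c^\infty(\Om)$ and $f=\Delta^2u$. Once $\del$ is small enough, $\cC_\del^aJf=u$. By \eqref{kappa}, $\del^{-2}(Jf-f)\to c_\rho\Delta f$ in $L^2$, where $c_\rho=\frac16\int t^2\nu(dt)>0$. Hence $\del^{-2}(u-\cC_\del^af)\to c_\rho G_2\Delta f=c_\rho\Delta u\ne0$, uniformly in $a$.
\end{proof}

\begin{remark}[Smooth loads]
On a Lipschitz domain, part (ii) shows that $\|u_\del-u\|=o(\del)$ if and only if $\Delta u=0$ a.e.\ on $\Gam$. So smoothness of the load and of the boundary cannot by itself improve the rate of the original clamped model.
\end{remark}

\subsection{Regularity of the domain}
We do not claim that $C^4$ is the least regularity under which Theorem \ref{thm:second} holds. However, some assumption on the boundary is needed for any rate at all.

\begin{proposition}
Let $\eps(\del)\to0$ as $\del\to0$. For every $d\ge2$ there are a bounded domain $\Om\subset\R^d$, smooth loads $f_1,f_2$ and a sequence $\del_n\to0$ such that, for every kernel,
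\[
\|\cH_{\del_n}f_1-G_1^2f_1\|\ge\eps(\del_n),\qquad\|\cC_{\del_n}f_2-G_2f_2\|\ge\eps(\del_n).
\]
\end{proposition}
\begin{proof}
Let $B$ be the unit ball, $F_n=\{x_d=0,\ |x|\le2^{-n}\}$ and $V_n=B\setminus F_n$, for $n\ge1$. Let $f_1$ be the normalized first Dirichlet eigenfunction of $B$. Let $f_2=\Delta^2u$, where $u=x_d(1-|x|^2)^2$. Neither $f_1$ nor $\partial_du$ vanishes on $F_n$, so
\[
\|G_1(B)\|>\|G_1(V_n)\|,\qquad\big((G_2(B)-G_2(V_n))f_2,f_2\big)>0 .
\]
Given $\del_n$, form $\Om$ by removing from $B$ the origin and, for each $n$, a finite $(\del_n/4)$-net of $F_n$. Then $\Om$ is open and connected, and $\Om_{\del_n/4}\subset V_n$.

Apply logarithmic cutoffs, first at the origin and then at the finitely many remaining punctures. This shows that $H^1_0(\Om)=H^1_0(B)$ and, since $u$ vanishes at every puncture, that $u\in H^2_0(\Om)$. So both classical solutions are those of $B$. By Theorem \ref{thm:comp}, with $C=C(d)$,
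\begin{align*}
\|G_1^2f_1-\cH_{\del_n}f_1\|&\ge\|G_1(B)\|^2-\big(\|G_1(V_n)\|+C\del_n^2\big)^2,\\
(G_2f_2-\cC_{\del_n}f_2,f_2)&\ge\big((G_2(B)-G_2(V_n))f_2,f_2\big)-C\del_n^2 .
\end{align*}
For fixed $n$, the right sides do not depend on the nets and have positive limits as $\del_n\to0$. It remains to choose each $\del_n$ small enough.
\end{proof}

\end{document}
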